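\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Secrecy Capacity of a Gaussian Wiretap Channel\\ With One-Bit ADCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian wiretap channel with analog-to-digital converters (ADCs) at both receivers is known to have positive secrecy capacity whenever the two gains differ in magnitude, but the value of this capacity has been open. We determine it for the real channel with one-bit ADCs, for all gains and all average powers. If the legitimate receiver is stronger, the capacity has a closed form and is achieved by binary antipodal signaling with power back-off. If the eavesdropper is stronger, the capacity is the concave envelope of an explicit five-parameter maximum, achieved by three-point inputs with a binary auxiliary variable. In this case Wyner codes are strictly suboptimal at every power. The results carry over to complex channels with aligned phases. They also give a closed form for the complex channel with a weaker eavesdropper of unknown phase. For arbitrary ADCs and phases, we show that finite constellations of explicitly bounded size achieve the capacity.
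\end{abstract}

\section{Introduction}

In the wiretap channel \cite{wyner}, a message must reach a legitimate receiver while an eavesdropper learns almost nothing about it. Csisz\'ar and K\"orner \cite{ck} expressed the secrecy capacity as an optimization over the input $X$ and an auxiliary variable $U$. For a degraded channel one may take $U=X$, and the problem is concave. This is how the scalar Gaussian case is solved \cite{lh}. Without such an ordering of the receivers the problem is not concave, and its solution is rarely known.

Low-power receivers quantize coarsely, and quantization destroys the ordering. Nam and Lee \cite{nl} showed that, with finite-resolution ADCs at both receivers, a positive secrecy rate is achievable even against a stronger eavesdropper. They posed the exact secrecy capacity and the optimal distributions as an open problem. It was unresolved even for a real channel with one-bit ADCs, and even under the restriction $U=X$.

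In this paper, we solve the problem for the real channel with one-bit ADCs. The answer takes two forms. When the legitimate receiver is stronger, binary phase-shift keying (BPSK) is optimal and the auxiliary variable is useless. Beyond a threshold, additional power is useless too. When the eavesdropper is stronger, the auxiliary variable is always needed and additional power always helps. One value of $U$ is then sent as a fixed positive amplitude, and the other is sent at random as a larger positive amplitude or a negative one.

Section~\ref{sec:problem} gives the model and discusses earlier work. Section~\ref{sec:general} reduces the capacity for arbitrary ADCs to a finite-dimensional problem. Sections~\ref{sec:bob} and~\ref{sec:eve} treat the two one-bit regimes, and Section~\ref{sec:conclusion} concludes.

\subsection{Notations}
Logarithms are natural. We write $h$ for the binary entropy function, $Q$ for the standard normal tail, and $D(\cdot\|\cdot)$ for relative entropy. We also use
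\begin{equation*}
\mu(x)=1-2Q(x),\qquad L(a)=\tfrac12\ln\tfrac{1+a}{1-a},\qquad \psi(a)=\ln 2-h\big(\tfrac{1+a}{2}\big),\qquad \alpha(x)=L(\mu(x)).
\end{equation*}
Thus $\psi'=L$, $L'(a)=1/(1-a^2)$, and $\alpha'=\mu'/(1-\mu^2)$.

\section{Problem Formulation}\label{sec:problem}

\subsection{Model}
The legitimate receiver observes $Y_1$ and the eavesdropper observes $Y_2$, where
\begin{equation}
Y_i=\mathcal Q_i(w_iX+N_i),\qquad i=1,2 .
\end{equation}
The channel is memoryless, and the gains $w_i$ are known and nonzero. The noise is $\mathcal N(0,1)$ in the real channel and $\mathcal{CN}(0,2)$ in the complex channel. The ADC $\mathcal Q_i$ divides each real coordinate into finitely many intervals and has $K_i$ outputs in total. A one-bit ADC returns the sign of each real coordinate.

A stochastic encoder maps a uniform message $M$ to $X^n$, subject to $\frac1n\sum_t\E|X_t|^2\le J$ with $J>0$. A rate is achievable if the error probability and $\frac1nI(M;Y_2^n)$ both tend to zero. The secrecy capacity $C_s(J)$ is the supremum of achievable rates.

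A \emph{scheme} is a pair $(U,X)$ with $U$ finite, $U-X-(Y_1,Y_2)$, and $\E|X|^2<\infty$. Its \emph{atoms} are the support points of $P_{U,X}$, and its rate is
\begin{equation}
R_s(U,X)=I(U;Y_1)-I(U;Y_2).
\end{equation}
A scheme is \emph{silent} if $X=0$. We let $C_W(J)$ be the supremum of the rates of Wyner codes, namely of $I(X;Y_1)-I(X;Y_2)$, with time sharing allowed under the power constraint.

\subsection{Previous Work and Our Contribution}

\subsubsection{Wiretap Channel}
For finite alphabets with an input cost, the secrecy capacity is
\begin{equation}\label{eq:cost}
\max\; I(U;Y_1|S)-I(U;Y_2|S),
\end{equation}
where the maximum is over $S-U-X-(Y_1,Y_2)$ meeting the cost constraint on average \cite[Theorem~1]{sreekumar}. The time-sharing variable $S$ cannot be omitted in general. If the eavesdropper's channel is only known to lie in an arbitrary family of finite-alphabet channels, the rate
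\begin{equation}\label{eq:compound}
I(X;Y_1)-\sup I(X;Y_2)
\end{equation}
is achievable for every $P_X$, the supremum being over the family \cite[Theorem~2]{sl}. Ozel and Ulukus \cite{ou} studied when $U\ne X$ is needed for finite alphabets. Numerical methods for the nonconcave problem are studied in \cite{sh}.

\subsubsection{Channels with ADCs}
Without an eavesdropper, BPSK and quadrature phase-shift keying (QPSK) achieve the capacities of the real and complex one-bit channels \cite{sdm,mh}. The quantized wiretap channel with the input restricted to be binary was studied in \cite{qcv}.

The closest work is \cite{nl}. It proves that $C_s(J)>0$ when $|w_1|\neq|w_2|$, for both real and complex channels. It also gives a necessary condition on the signs of the best input with $U=X$. The conference version \cite{nlconf} asserted that, for $|w_1|>|w_2|$ and large $J$, BPSK with reduced power is best among inputs with $U=X$. That assertion is not retained in \cite{nl}, which reports an error in a lemma of \cite{nlconf}.

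\subsubsection{Our Contribution}
First, we bound the size of an optimal constellation for arbitrary ADCs (Theorem~\ref{thm:general}). The proof adapts the extreme-point and perturbation methods of \cite{wits,ga}.

Second, for one-bit ADCs and $|w_1|>|w_2|$, we prove that BPSK is optimal among all codes and at all powers (Theorem~\ref{thm:bob}). The main new tool is a convexification of the rate functional that is exact for BPSK.

Third, for $|w_1|<|w_2|$, we determine the form of an optimal scheme and prove $C_W(J)<C_s(J)$ for all $J$ (Theorem~\ref{thm:eve}). The remaining real case $|w_1|=|w_2|$ is trivial: the two outputs are then equivalent and $C_s(J)=0$.

\section{Secrecy Capacity With Arbitrary ADCs}\label{sec:general}

For $\lambda\ge0$, define
\begin{equation}
V(\lambda)=\sup_{(U,X)}\big\{R_s(U,X)-\lambda\E|X|^2\big\}.
\end{equation}
The silent scheme shows that $V(\lambda)\ge0$. Call a scheme \emph{reduced} if $U$ takes at most $K_1$ values and there are at most $(K_1-1)K_2+1$ atoms.

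\begin{theorem}\label{thm:general}
For a real or complex channel with arbitrary ADCs and any $J>0$, the following hold.
\begin{enumerate}
\item $C_s(J)=\min_{\lambda\ge0}\{V(\lambda)+\lambda J\}$, and this rate is attained by time sharing between two reduced schemes.
\item For every minimizing $\lambda$, each scheme used for a positive fraction of an optimal time sharing attains $V(\lambda)$.
\item $C_W(J)$ is attained by time sharing between two inputs with at most $K_1$ points each.
\end{enumerate}
\end{theorem}

The rate is neither convex nor concave in $P_{U,X}$. The idea is to restrict it to two affine slices on which it is convex, so that we can move to a vertex.

\begin{IEEEproof}
We first show that reduced schemes suffice in $V(\lambda)$. By Carath\'eodory's theorem, each $P_{X|U=u}$ can be replaced by a finitely supported law with the same output distributions and second moment.

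Fix $P_{X|U}$, and let $P_U$ vary while $P_{Y_1}$ stays fixed. This is a polytope defined by $K_1$ linear equations, including normalization. On it the objective is $-H(Y_2)$ plus an affine function, so it is convex. Its maximum is at a vertex, where $U$ takes at most $K_1$ values.

Next keep the atoms of the resulting scheme, and let their probabilities vary while $P_{U|Y_2}$ stays fixed. Writing $\pi$ for this posterior, the constraints are normalization and
\[
P_{U,Y_2}(u,y)=\pi(u|y)P_{Y_2}(y)
\]
for all $y$ and all but one $u$. These are at most $(K_1-1)K_2+1$ linear equations. We have $R_s=H(U|Y_2)-H(U|Y_1)$. The first term is now linear, and $-H(U|Y_1)$ is convex. A maximizing vertex is a reduced scheme.

Let $\hat C(J)$ be the supremum of the rates of finite time sharings of reduced schemes with power at most $J$. Two schemes suffice, since choosing the time fractions is a linear program with two constraints. The function $\hat C$ is concave and nondecreasing, and $\sup_J\{\hat C(J)-\lambda J\}=V(\lambda)$. Hence
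\[
\hat C(J)=\min_{\lambda\ge0}\{V(\lambda)+\lambda J\},
\]
and the minimizers are the supergradients of $\hat C$ at $J$. By \eqref{eq:cost}, applied to the finitely many inputs in use, $C_s\ge\hat C$.

Conversely, Fano's inequality and the Csisz\'ar sum identity \cite{ck} give, for an achievable rate $R$,
\[
nR\le\sum_{t=1}^n\big[I(M;Y_{1,t}|S_t)-I(M;Y_{2,t}|S_t)\big]+o(n),\qquad S_t=(Y_1^{t-1},Y_{2,t+1}^n).
\]
Given $S_t=s$, the pair $(M,X_t)$ is a scheme. Therefore $R\le V(\lambda)+\lambda J$ for every $\lambda\geq0$, and $C_s=\hat C$.

For attainment, take a maximizing sequence of time sharings of two reduced schemes. Along a subsequence, all probabilities converge and each input point converges or tends to infinity. By the power constraint, the points tending to infinity have vanishing overall probability. Discard them. The joint law of $(S,U,Y_1,Y_2)$ converges to that of the limit, and the limit has power at most $J$. It is optimal by continuity of entropy. This proves 1).

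A time sharing can reach $V(\lambda)+\lambda J$ only if each of its components attains $V(\lambda)$, which proves 2). For 3), use Carath\'eodory's theorem to preserve also $H(Y_1|X)-H(Y_2|X)$. Then apply only the first vertex argument, which keeps $U=X$, and repeat the concavity and attainment arguments.
\end{IEEEproof}

\section{One-Bit ADCs and a Stronger Legitimate Receiver}\label{sec:bob}

Consider now the real channel with one-bit ADCs. Changing the sign of a gain only relabels an output, so we take $w_1,w_2>0$. Put
\begin{equation}
a(x)=\mu(w_1x),\qquad b(x)=\mu(w_2x),\qquad m(x)=(a(x),b(x)).
\end{equation}
The coordinates of $m(x)$ are the means of $Y_1$ and $Y_2$ given $X=x$. For a scheme, let
\[
m_u=(a_u,b_u)=\E[m(X)|U=u],\qquad \bar m=(\bar a,\bar b)=\E\, m(X).
\]
Then
\begin{equation}\label{eq:rate}
R_s(U,X)=\E\,G(m_U)-G(\bar m),\qquad G(a,b)=\psi(a)-\psi(b).
\end{equation}
In particular, BPSK with amplitude $x$ and $U=X$ has rate
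\begin{equation}
g(x)=G(m(x))=h(Q(w_2x))-h(Q(w_1x)).
\end{equation}
Let $w_1>w_2$. Since $g(x)=(w_1^2-w_2^2)x^2/\pi+O(x^4)$ near zero and $g(\infty)=0$, the derivative $g'$ has a smallest positive zero $x_\star$.

\begin{theorem}\label{thm:bob}
For the real channel with one-bit ADCs and $w_1>w_2>0$,
\begin{equation}\label{eq:closed}
C_s(J)=\max_{0\le x\le\sqrt J}\big[h(Q(w_2x))-h(Q(w_1x))\big]=g(\xi),\qquad \xi=\min\{\sqrt J,x_\star\}.
\end{equation}
A scheme of power at most $J$ attains this rate if and only if $X$ is uniform on $\{-\xi,\xi\}$ and is a function of $U$.
\end{theorem}

For example, if $w_2=w_1/2$, then $x_\star\approx2.0/w_1$ and the capacity saturates at about $0.47$ bit.

We first explain the idea. If $G$ were convex, Jensen's inequality would remove both $U$ and the term $-G(\bar m)$ from \eqref{eq:rate}. However, $G$ has a saddle at every point. All mixtures of the two BPSK points lie on one line $b=\kappa a$, and $G$ is convex along this line. We therefore add a convex penalty on the deviation from the line. It must be large enough to make $G$ convex, yet small enough that the BPSK points remain the best inputs.

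For $0<\kappa<1$ and $|d|<1-\kappa$, define
\begin{equation}
\Psi(d)=\int_0^{|d|}\frac{|d|-s}{1-(\kappa+s)^2}\,ds,\qquad F(a,b)=G(a,b)+\Psi(b-\kappa a).
\end{equation}
The function $\Psi$ is even and convex. The domain of $F$ is the convex set $\mathcal D=\{|a|<1,\ |b-\kappa a|<1-\kappa\}$.

\begin{lemma}\label{lem:convex}
The function $F$ is convex and nonnegative on $\mathcal D$.
\end{lemma}
\begin{IEEEproof}
Put $d=b-\kappa a$ and $c=1-(\kappa+|d|)^2>0$. In a direction $(\dot a,\dot b)$, with $\dot d=\dot b-\kappa\dot a$, the second derivative of $F$ is
\[
\frac{\dot a^2}{1-a^2}+\frac{\dot d^2}{c}-\frac{\dot b^2}{1-b^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\dot b^2=(\kappa\dot a+\dot d)^2\le\big(\kappa^2(1-a^2)+c\big)\Big(\frac{\dot a^2}{1-a^2}+\frac{\dot d^2}{c}\Big).
\]
Moreover, $1-b^2-\kappa^2(1-a^2)-c=2\kappa(|d|-ad)\ge0$. Hence $F$ is convex. It is also even and vanishes at the origin, so it is nonnegative.
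\end{IEEEproof}

\begin{lemma}\label{lem:point}
Let $w_1>w_2$, and let $\xi>0$ satisfy $g'(\xi)\ge0$. Set $\kappa=b(\xi)/a(\xi)$ and $\lambda=g'(\xi)/(2\xi)$. For every real $x$, we have $m(x)\in\mathcal D$ and
\begin{equation}\label{eq:point}
F(m(x))\le g(\xi)+\lambda(x^2-\xi^2),
\end{equation}
with equality only if $|x|=\xi$.
\end{lemma}

\begin{IEEEproof}
Rescale $x$ so that $w_1=1$ and $w_2=r\in(0,1)$. By symmetry, take $x\geq0$. Define
\begin{equation}\label{eq:defs}
d=b-\kappa a,\qquad t=\tfrac12(1-r^2)x^2,\qquad \rho=\frac{b'}{a'}=re^{t},\qquad z=1-\frac{\kappa}{\rho}.
\end{equation}
We have $d'=a'(\rho-\kappa)=zb'$ and $d(0)=d(\xi)=0$, and $\rho$ is increasing. Hence $\rho(x_\circ)=\kappa$ for a unique $x_\circ\in(0,\xi)$, and $r<\kappa<1$. Also $d<0$ on $(0,\xi)$, while $0<d<1-\kappa$ on $(\xi,\infty)$.

The hypothesis $g'(\xi)\ge0$ yields two estimates, which are proved in Appendix~\ref{app:est}. With $\gamma=0.72$,
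\begin{align}
|d|\le\tfrac34(1-\kappa),\quad \Psi(d)&\le\frac{\gamma d^2}{1-\kappa^2} &&\text{on }[0,\xi],\label{eq:est1}\\
2\gamma z^2(1-b^2)&<t(1-\kappa^2) &&\text{on }(x_\circ,\xi).\label{eq:est2}
\end{align}
In particular, $m(x)\in\mathcal D$ for all $x$.

1) A factorization of the derivative.
Let $\beta(x)=\alpha(rx)$ and
\[
\eta=\alpha-\kappa\beta,\qquad \Lambda=\frac{\eta a'}{x},\qquad W=\frac{\rho-\kappa}{\eta}.
\]
Then $\eta(x)/x=\int_0^1\chi(w)\alpha'(wx)\,dw$, where $\chi=1-\kappa$ on $[0,r]$ and $\chi=1$ on $(r,1]$. By Lemma~\ref{lem:gauss}(a) in Appendix~\ref{app:gauss}, each product $\alpha'(wx)\mu'(x)$ decreases in $x$. Thus $\Lambda$ is positive and decreasing. By Lemma~\ref{lem:gauss}(b), $\eta/x^2$ is decreasing. For $x>x_\circ$ we have $0<z<1-e^{-t}<t$, so
\begin{equation}\label{eq:W}
\frac{xW'}{W}=\frac{2t}{z}-\frac{x\eta'}{\eta}\ge\frac{2t}{z}-2>0 .
\end{equation}

Put $\Pi(d)=\Psi(d)$ for $d\ge0$ and $\Pi(d)=\gamma d^2/(1-\kappa^2)$ for $d\le0$. Let $\Gamma=g+\Pi(d)$. By \eqref{eq:est1}, $F(m(x))\le\Gamma(x)$. Since $g'=\alpha a'-\beta b'=\eta a'-\beta d'$,
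\begin{equation}\label{eq:factor}
\frac{\Gamma'}{x}=\Lambda\,(1-BW),\qquad B=\beta-\Pi'(d).
\end{equation}
At $x=\xi$ we have $\Gamma=g$ and $\Gamma'/x=2\lambda\ge0$. We claim that
\begin{equation}\label{eq:claim}
BW<(BW)(\xi)\ \text{ on }(0,\xi),\qquad BW>(BW)(\xi)\ \text{ on }(\xi,\infty).
\end{equation}
Because $\Lambda$ is positive and decreasing and $1-(BW)(\xi)\ge0$, the claim gives $\Gamma'/x>2\lambda$ before $\xi$ and $\Gamma'/x<2\lambda$ after $\xi$. Then $\Gamma-\lambda x^2$ has its unique maximum at $\xi$, which proves the lemma.

2) Proof of \eqref{eq:claim} for $x>\xi$.
Here $\Pi'(d)=L(\kappa+d)-L(\kappa)$ and $\kappa+d=b+\kappa(1-a)$. Therefore
\[
B=L(\kappa)-\frac12\ln\Big(1+\kappa\frac{1-a}{1+b}\Big)+\frac12\ln\Big(1-\kappa\frac{1-a}{1-b}\Big).
\]
The ratio $(1-a)/(1+b)$ is decreasing. So is $(1-a)/(1-b)=\int_x^\infty a'\big/\int_x^\infty b'$, because $b'/a'$ is increasing. Thus $B$ increases from $\beta(\xi)>0$. By \eqref{eq:W}, $BW$ is strictly increasing.

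3) Proof of \eqref{eq:claim} for $x<\xi$.
Here $B=\beta-2\gamma d/(1-\kappa^2)\ge\beta>0$. On $(0,x_\circ]$ we have $BW\le0<(BW)(\xi)$. On $(x_\circ,\xi)$, use \eqref{eq:W} and the bound $\beta/x\ge\beta'/2$ from Lemma~\ref{lem:gauss}(c):
\[
\frac{(BW)'}{W}\ge\beta'-\frac{2\gamma d'}{1-\kappa^2}+\beta'\Big(\frac tz-1\Big)
=b'\Big(\frac{t}{z(1-b^2)}-\frac{2\gamma z}{1-\kappa^2}\Big).
\]
The last expression is positive by \eqref{eq:est2}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bob}]
For $\xi=\min\{\sqrt J,x_\star\}$ we have $g'(\xi)\geq0$. Take $\kappa$ and $\lambda$ as in Lemma~\ref{lem:point}, and note that $\lambda(J-\xi^2)=0$. For any scheme,
\begin{align}
R_s(U,X)&=\E F(m_U)-F(\bar m)-\big[\E\Psi(b_U-\kappa a_U)-\Psi(\bar b-\kappa\bar a)\big]\nonumber\\
&\le \E F(m(X))-F(\bar m)\nonumber\\
&\le g(\xi)+\lambda(\E X^2-\xi^2).\label{eq:chain}
\end{align}
The first inequality is Jensen's inequality for $F$ and for $\Psi$. The second uses $F\ge0$ and \eqref{eq:point}. Theorem~\ref{thm:general} now gives $C_s(J)\le g(\xi)$. BPSK achieves $g(x)$ for every $x\le\sqrt J$, which proves \eqref{eq:closed}.

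Equality in \eqref{eq:chain} forces $|X|=\xi$, so all conditional means lie on the line $b=\kappa a$. On this line $F=\psi(a)-\psi(\kappa a)$ is strictly convex and vanishes only at the origin. Equality therefore holds exactly when $\bar m=0$ and $U$ determines $X$.
\end{IEEEproof}

\begin{corollary}\label{cor:complex}
Consider the complex channel with one-bit ADCs.
\begin{enumerate}
\item If $\angle w_1-\angle w_2$ is a multiple of $\pi/2$, the secrecy capacity is twice that of the real channel with gains $|w_1|,|w_2|$ and power $J/2$. This holds for either ordering of the gains.
\item If one code must be secure for every $w_2$ with $|w_2|\le\bar w$, where $0<\bar w<|w_1|$, the secrecy capacity is
\[
2\max_{0\le x\le\sqrt{J/2}}\big[h(Q(\bar wx))-h(Q(|w_1|x))\big].
\]
It is achieved by the QPSK input $e^{-j\angle w_1}\xi(\pm1\pm j)$, where $\xi$ is the maximizer.
\end{enumerate}
\end{corollary}
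\begin{IEEEproof}
In 1), rotate the input and relabel the outputs. Then $n$ complex channel uses are exactly $2n$ real channel uses with power $J/2$.

In 2), the converse follows from 1) and Theorem~\ref{thm:bob}, by taking $w_2=\bar we^{j\angle w_1}$. For achievability we use the estimate of \cite[Appendix~A]{nl}. The function $f(s)=\psi(\mu(\sqrt s))$ is increasing. It is also concave, because
\[
2f'(x^2)=\int_0^1\alpha'(wx)\mu'(x)\,dw
\]
decreases in $x$ by Lemma~\ref{lem:gauss}(a). For the stated input, $I(X;Y_1)=2f(|w_1|^2\xi^2)$ and
\[
I(X;Y_2)\le 2\ln2-H(Y_2|X)=f(s_1)+f(s_2),
\]
where $s_1,s_2\geq0$ and $s_1+s_2=2|w_2|^2\xi^2$. Hence $I(X;Y_2)\le2f(\bar w^2\xi^2)$ for every admissible $w_2$. Now apply \eqref{eq:compound}. The input has constant modulus, so the power constraint holds.
\end{IEEEproof}

\section{One-Bit ADCs and a Stronger Eavesdropper}\label{sec:eve}

A \emph{three-point scheme} has $P_X(x_i)=p_i>0$ for $i=0,1,2$, where $p_0+p_1+p_2=1$ and
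\begin{equation}\label{eq:three}
-x_1<x_2<0<x_0<x_1,\qquad U=\begin{cases}0,&X=x_0,\\ 1,&X\in\{x_1,x_2\}.\end{cases}
\end{equation}
Its rate is $\mathcal I(w_1)-\mathcal I(w_2)$, where
\begin{equation}
\mathcal I(w)=h\Big(\sum_{i}p_iQ(wx_i)\Big)-p_0\,h(Q(wx_0))-(p_1+p_2)\,h\Big(\frac{p_1Q(wx_1)+p_2Q(wx_2)}{p_1+p_2}\Big).
\end{equation}

\begin{theorem}\label{thm:eve}
Consider the real channel with one-bit ADCs and $w_2>w_1>0$. For every $J>0$, the capacity is attained by time sharing between two schemes, each of which is silent or a three-point scheme. Thus $C_s$ is the least nonnegative concave majorant of
\begin{equation}
R_3(J)=\sup\Big\{\mathcal I(w_1)-\mathcal I(w_2):\ \text{\eqref{eq:three} holds and } \textstyle\sum_ip_ix_i^2\le J\Big\}.
\end{equation}
Moreover, $C_s$ is strictly increasing, and $C_W(J)<C_s(J)$ for every $J>0$.
\end{theorem}

The role of the negative point is as follows. With only the inputs $x_0<x_1$, a negative output is stronger evidence for $x_0$ at the eavesdropper than at the legitimate receiver. Sending $x_2$ occasionally under $U=1$ weakens this evidence. By \cite{nl}, the best input with $U=X$ lies on one half-line. The capacity-achieving input above uses both.

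The theorem follows from the next lemma.

\begin{lemma}\label{lem:structure}
Let $w_2>w_1>0$ and $\lambda\ge0$. Suppose that a scheme with binary $U$, at most three atoms, and $R_s>0$ attains $V(\lambda)$. Then $\lambda>0$. After relabeling $U$ and possibly replacing $X$ by $-X$, the scheme is a three-point scheme.
\end{lemma}

\begin{IEEEproof}
The ratio $\rho=b'/a'=(w_2/w_1)e^{-(w_2^2-w_1^2)x^2/2}$ now decreases on $x>0$. Hence $b(x)/a(x)$ decreases strictly from $w_2/w_1$ to $1$, and $m([0,\infty))$ is a concave arc from $(0,0)$ to $(1,1)$.

1) Optimality conditions.
For $u\in\{0,1\}$, define the affine function
\[
T_u(a,b)=\sum_{y=\pm1}\Big[\frac{1+ya}{2}\ln\frac{1+ya_u}{1+y\bar a}-\frac{1+yb}{2}\ln\frac{1+yb_u}{1+y\bar b}\Big].
\]
Mixing a small mass at $(u,x)$ into the scheme changes the objective with derivative $T_u(m(x))-\lambda x^2-V(\lambda)$. This derivative is nonpositive, and its average over the atoms is zero. Thus
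\begin{equation}\label{eq:kkt}
T_u(m(x))-\lambda x^2\le V(\lambda),\quad\text{with equality at every atom }(u,x).
\end{equation}
Put $A_u=L(a_u)-L(\bar a)$ and $B_u=L(b_u)-L(\bar b)$. By \eqref{eq:kkt}, the input points of $u$ are global maximizers of
\[
\ell_u(x)=A_ua(x)-B_ub(x)-\lambda x^2 .
\]
In particular, $\ell_u\ge\ell_u(0)=0$ at these points.

Since $R_s>0$, we have $a_0\ne a_1$. Call the symbol with $A_u>0$ \emph{high} and the other \emph{low}. The high symbol has $B_u>0$. Otherwise, all maximizers of its $\ell_u$ would be positive and all those of the low symbol would be negative, which would give $b_u>\bar b$ after all.

Therefore $q_u=A_u/B_u$ is positive for both symbols, and the line $b=\sigma a+\delta$ through $m_0$ and $m_1$ has $\sigma>0$. Along this line, let $\omega(a)=(1-b^2)/(1-a^2)$. Since $L'(a)=1/(1-a^2)$,
\begin{equation}\label{eq:avg}
\sigma q_u=\int_{\bar a}^{a_u}\frac{\omega\,da}{1-b^2}\Big/\int_{\bar a}^{a_u}\frac{da}{1-b^2}.
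\end{equation}
That is, $\sigma q_u$ is a weighted average of $\omega$ between $\bar a$ and $a_u$.

2) There are exactly three atoms.
Suppose that a symbol $u$ has a single input point $x>0$ and that $X\le x$ almost surely. Then $u$ is high. Let
\[
N(w)=\alpha(wx)-L(\E\,\mu(wX)),
\]
so that $A_u=N(w_1)$ and $B_u=N(w_2)$. Its derivative is
\[
N'(w)=x\alpha'(wx)-\frac{\E\big[X\alpha'(wX)(1-\mu(wX)^2)\big]}{1-(\E\,\mu(wX))^2}.
\]
Lemma~\ref{lem:gauss}(a) gives $X\alpha'(wX)\le x\alpha'(wx)$. Also $\E[1-\mu^2]\le1-(\E\mu)^2$. Hence $N'\ge0$ and $B_u\ge A_u>0$. Since $b(x)>a(x)$, we get $\ell_u(x)<0$, a contradiction. By reflection, a single input point cannot be a negative minimum of $X$ either.

A scheme with two atoms violates one of these two statements at its point of largest modulus. We may therefore assume that symbol $0$ has one point $x_0\ge0$ and symbol $1$ has two points $x_2<x_1$. If $x_0>0$, we have also shown that $x_1>x_0$.

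If the affine map $b\mapsto(b-\delta)/\sigma$ sends $[-1,1]$ into itself, it defines a binary channel that turns $P_{Y_2|U}$ into $P_{Y_1|U}$. Then $R_s\le0$. This happens if $x_0=0$ and $\sigma\ge1$. It also happens if $x_0>0$ and $\sigma\ge b_0/a_0$, since the image is then contained in $[-a_0/b_0,\,a_0+1-b_0]$. Consequently,
\begin{equation}\label{eq:slope}
\delta=0,\ \sigma<1\quad\text{if }x_0=0;\qquad\quad \delta>0,\ \sigma<b_0/a_0\quad\text{if }x_0>0 .
\end{equation}

3) We have $x_0>0$, and symbol $0$ is low.
Suppose $x_0=0$, and reflect $X$ if necessary so that symbol $1$ is high. The condition $\ell_0'(0)=0$ gives $q_0=w_2/w_1$. By \eqref{eq:slope}, $\omega=(1-\sigma^2a^2)/(1-a^2)$ is strictly increasing for $a\geq0$. Thus \eqref{eq:avg} gives $q_1>w_2/w_1$. It follows that $\ell_1(x)>\ell_1(-x)$ for all $x>0$, so $x_2\ge0$. Then $b_1\ge a_1>0$, contradicting $\sigma<1$.

Hence $x_0>0$. Put $q=b_0/a_0$, and suppose that symbol $0$ is high. Then $\ell_0(x_0)\ge0$ gives $q_0\ge q$. Along the line, $\omega-\sigma q$ has the sign of
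\[
P(a)=1-b^2-\sigma q(1-a^2).
\]
By \eqref{eq:slope}, $P'(a)=2\sigma(q-\sigma)(a-a_0)<0$ for $a<a_0$. By \eqref{eq:avg}, $P\ge0$ somewhere in $[\bar a,a_0]$. Therefore $P>0$ on $[a_1,\bar a)$, and $q_1>q>b(x_1)/a(x_1)$. Since $B_1<0$, this gives $\ell_1(x_1)<0$, a contradiction.

So symbol $0$ is low and symbol $1$ is high. The condition $\ell_0(x_0)\ge0$ now gives
\begin{equation}\label{eq:q0}
q_0\le b_0/a_0<w_2/w_1 .
\end{equation}

4) We have $\lambda>0$ and $x_2<0$.
Write $\ell_1'=a'(A_1-\phi)$, where $\phi=B_1\rho+2\lambda x/a'$. If $\lambda=0$, then $\phi$ is strictly decreasing on $x>0$, and $\ell_1$ has no positive local maximizer. Since $x_1>0$, we conclude that $\lambda>0$.

The equation $\phi'=0$ says that $xe^{-w_2^2x^2/2}/(1+w_1^2x^2)$ equals a positive constant. The logarithm of this function is strictly concave in $\ln x$, so there are at most two positive solutions. Hence $\ell_1'$ has at most three positive zeros.

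Suppose $x_2\ge0$. If $\ell_1'(0)<0$, then $x_2>0$, and $\ell_1$ has local minima in $(0,x_2)$ and $(x_2,x_1)$. This gives four positive zeros of $\ell_1'$. Therefore $\ell_1'(0)\ge0$, and by \eqref{eq:q0},
\begin{equation}\label{eq:q1}
q_1\ge w_2/w_1>q_0 .
\end{equation}
All input points are now nonnegative, so $0<a<b$ on the segment from $m_0$ to $m_1$. The derivative $\omega'$ has the sign of $a(1-b^2)-\sigma b(1-a^2)$. If $\sigma+\delta\ge1$, then $1-b\le\sigma(1-a)$, and this expression is at most $\sigma(1-a)(a-b)<0$. Then \eqref{eq:avg} contradicts \eqref{eq:q1}. Hence $\sigma+\delta<1$.

This has two consequences. First, $x_2<x_0$. Otherwise, by concavity of the arc, $m_1$ would lie on or above the chord from $m_0$ to $(1,1)$, giving $\sigma+\delta\ge1$. Second, as $\delta>0$, the map $a\mapsto\sigma a+\delta$ defines a binary channel that turns $P_{Y_1|U}$ into $P_{Y_2|U}$. By data processing,
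\begin{equation}\label{eq:dp}
T_1(\bar m)=D(P_{Y_2}\|P_{Y_2|U=1})-D(P_{Y_1}\|P_{Y_1|U=1})\le0 .
\end{equation}
On the other hand, \eqref{eq:q1} makes $T_1(m(x))$ nondecreasing on $x\ge0$. Thus \eqref{eq:kkt} gives
\[
T_1(m_0)\ge T_1(m(x_2))\ge0,\qquad T_1(m_1)=V(\lambda)+\lambda\E[X^2|U=1]>0 .
\]
Since $T_1$ is affine, $T_1(\bar m)>0$, contradicting \eqref{eq:dp}. Hence $x_2<0$.

Finally, $\ell_1(x_2)\ge\ell_1(-x_2)$ gives $q_1\le b(|x_2|)/a(|x_2|)$. The conditions $\ell_1(x_1)\ge0$ and $\lambda>0$ give $q_1>b(x_1)/a(x_1)$. Therefore $|x_2|<x_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:eve}]
Apply Theorem~\ref{thm:general} with $K_1=K_2=2$, and let $\lambda$ be any minimizer. There is an optimal time sharing whose components have binary $U$ and at most three atoms, and attain $V(\lambda)$. Since $C_s(J)>0$ by \cite{nl}, some component is not silent.

Every component that is not silent has positive rate. If $\lambda>0$, its rate is $V(\lambda)+\lambda\E X^2>0$. If $\lambda=0$, its rate is $V(0)=C_s(J)>0$. By Lemma~\ref{lem:structure}, it is a three-point scheme, up to a relabeling and a reflection that change neither rate nor power. This proves the capacity formula. The lemma also gives $\lambda>0$. Thus every supergradient of $C_s$ is positive, and $C_s$ is strictly increasing.

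Suppose that $C_W(J)=C_s(J)$. By parts 3) and 2) of Theorem~\ref{thm:general}, a scheme with at most two atoms and positive rate would attain $V(\lambda)$. Lemma~\ref{lem:structure} excludes this.
\end{IEEEproof}

\section{Conclusion and Discussions}\label{sec:conclusion}

We determined the secrecy capacity of the real Gaussian wiretap channel with one-bit ADCs. Wyner codes achieve it when the legitimate receiver is stronger, and never when the eavesdropper is stronger. In the first case, the optimal input turns both links into binary symmetric channels. The polar codes of \cite{mv} therefore achieve the capacity of the original channel.

For a stronger eavesdropper, we have identified the form of the optimal scheme, but its five parameters must still be optimized numerically. We do not know whether one of the two time-shared schemes can always be taken silent. For multilevel ADCs, and for a complex channel with a known phase difference that is not a multiple of $\pi/2$, our characterization is the finite-dimensional one in Theorem~\ref{thm:general}. Finding the optimal constellations explicitly in those cases remains open.

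\appendices

\section{Properties of the Gaussian Log-Odds}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
For $x>0$:
\begin{enumerate}
\item[(a)] $0\le\alpha''(x)\le\frac27x\alpha'(x)$;
\item[(b)] $\alpha'(x)/x$ is decreasing;
\item[(c)] $x\alpha'(x)/\alpha(x)\le\min\{2,\,1+x^2/7\}$;
\item[(d)] $1-\mu(x)^2\le e^{-x^2/2}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We use the classical identity
\[
1-\mu(x)^2=\frac4\pi\int_0^1\frac{e^{-x^2(1+\tau^2)/2}}{1+\tau^2}\,d\tau ,
\]
whose two sides have the same derivative and agree at zero. It gives (d). It also gives, for a constant $C>0$,
\[
\frac1{\alpha'(x)}=C\int_0^1\frac{e^{-x^2\tau^2/2}}{1+\tau^2}\,d\tau=\frac Cx\int_0^x\frac{e^{-s^2/2}}{1+s^2/x^2}\,ds .
\]
The second form proves (b). By the first form, $\alpha''/(x\alpha')$ is the mean of $\tau^2$ under the density proportional to the integrand. This mean decreases in $x$ and equals $4/\pi-1<2/7$ at zero, which proves (a).

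By (b), $\alpha(x)\ge\int_0^x(s/x)\alpha'(x)\,ds=x\alpha'(x)/2$. Also $\int_0^x(s^2-x^2/2)s\,ds=0$, so (b) implies $\int_0^x(s^2-x^2/2)\alpha'(s)\,ds\le0$. Together with (a), this gives
\[
x\alpha'(x)-\alpha(x)=\int_0^xs\alpha''(s)\,ds\le\frac27\int_0^xs^2\alpha'(s)\,ds\le\frac{x^2}{7}\alpha(x),
\]
which completes (c).
\end{IEEEproof}

\section{Proof of \eqref{eq:est1} and \eqref{eq:est2}}\label{app:est}

We use the notation of \eqref{eq:defs}. Put $T=\ln(1/r)$ and $t_\xi=(1-r^2)\xi^2/2$. Write $\kappa=r^k$, where $0<k<1$.

1) Bounds on $t_\xi$ and $k$.
The hypothesis $g'(\xi)\ge0$ says that $\rho(\xi)\le\alpha(\xi)/\alpha(r\xi)$. By Lemma~\ref{lem:gauss}(c),
\[
t_\xi-T\le\ln\frac{\alpha(\xi)}{\alpha(r\xi)}\le\int_r^1\Big(1+\frac{w^2\xi^2}{7}\Big)\frac{dw}{w}=T+\frac{t_\xi}{7}.
\]
Therefore
\begin{equation}\label{eq:tb}
t_\xi\le\tfrac73T .
\end{equation}
By convexity of the exponential, for $y>0$,
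\[
\frac{\mu(y)}{y\mu'(y)}=\int_0^1e^{(1-s^2)y^2/2}\,ds\le\frac{1+2e^{y^2/2}}{3}.
\]
The function $v\mapsto3/(1+2e^{v/2})$ is convex and decreasing on $v\ge0$. Under the probability measure $dw/(Tw)$ on $[r,1]$, the mean of $w^2\xi^2$ is $t_\xi/T\le7/3$. Jensen's inequality and $e^{7/6}<3.25$ give
\begin{equation}\label{eq:kb}
k=\frac1T\ln\frac{\mu(\xi)}{\mu(r\xi)}=\int_r^1\frac{w\xi\,\mu'(w\xi)}{\mu(w\xi)}\,\frac{dw}{Tw}\ge\frac{3}{1+2e^{7/6}}>\frac25 .
\end{equation}

2) Proof of \eqref{eq:est1}.
For $y\geq0$ we have $y\mu'(y)\le\mu(y)$ and $y\mu'(y)\le\sqrt{2/(\pi e)}<1/2$. Hence $y\mu'(y)/(\frac34+\mu(y))\le2/5$. Integrating against $dy/y$ from $rx$ to $x$, and using \eqref{eq:kb},
\[
\ln\frac{3/4+a}{3/4+b}\le\frac25T\le kT=\ln\frac1\kappa .
\]
This rearranges to $-d\le\frac34(1-\kappa)$, which is the first assertion because $d\le0$ on $[0,\xi]$. For $s=v|d|$ with $v\in[0,1]$, it follows that $1-(\kappa+s)^2\ge(1-\kappa^2)(1-3v/4)$. Therefore
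\[
\Psi(d)\le\frac{d^2}{1-\kappa^2}\int_0^1\frac{1-v}{1-3v/4}\,dv=\frac{12-8\ln2}{9}\cdot\frac{d^2}{1-\kappa^2},
\]
and $(12-8\ln 2)/9<0.72$.

3) Proof of \eqref{eq:est2}.
Let $x_\circ<x<\xi$, and put $\theta=(4+3k)/7$ and $\nu=r^2/(1-r^2)$. By \eqref{eq:tb}, $T\ge3t/7$, so
\[
0<\ln(\rho/\kappa)=t-(1-k)T\le\theta t .
\]
Thus $0<z\le1-e^{-\theta t}\le\theta t/(1+\theta t/2)$. Lemma~\ref{lem:gauss}(d) gives $1-b^2\le e^{-\nu t}\le(1+\nu t/2)^{-2}$. Since
\[
(1+\theta t/2)^2(1+\nu t/2)^2\ge\big(1+(\theta+\nu)t/2\big)^2\ge2(\theta+\nu)t,
\]
we obtain
\begin{equation}\label{eq:left}
2\gamma z^2(1-b^2)\le\frac{\gamma\theta^2\,t}{\nu+\theta}<\frac{k\,t}{\nu+\theta}.
\end{equation}
The last step uses $\gamma\theta^2<k$ for $2/5\le k\le1$. Indeed, $\gamma\theta^2-k$ is convex in $k$. It is negative at $k=1$, and at $k=2/5$ because $0.72\,(26/35)^2<0.398$.

Finally, $\tanh(kT)\ge k\tanh T$ by concavity, and $\coth T=1+2\nu$. Since $(1+k)/2\le\theta$,
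\[
\frac1{1-\kappa^2}=\frac{1+\coth(kT)}{2}\le\frac{\nu+(1+k)/2}{k}\le\frac{\nu+\theta}{k}.
\]
Combining this with \eqref{eq:left} proves \eqref{eq:est2}.

\end{document}
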